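# Symmetric semi-invariants of parabolic contractions: a short proof

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short proof of Phommady's theorem [Ph] on the symmetric semi-invariants of parabolic contractions in types $A$ and $C$. Like the original proof, it rests on the work of Panyushev, Premet and Yakimova on symmetric *invariants*. What is simplified is the passage from invariants to semi-invariants, which is the subject of [Ph].

### Invariants and semi-invariants

Let $\mathbb K$ be an algebraically closed field of characteristic zero and $\mathfrak k$ a finite-dimensional Lie algebra over $\mathbb K$. A nonzero element $f$ of the symmetric algebra $\mathrm S(\mathfrak k)$ is a *semi-invariant of weight* $\chi\in\mathfrak k^*$ if $\xi\cdot f=\chi(\xi)f$ for all $\xi\in\mathfrak k$. The semi-invariants span a subalgebra $\mathrm{Sy}(\mathfrak k)$, the *semi-centre*. Its part of weight zero is the algebra of invariants $\mathrm Y(\mathfrak k)$. For reductive $\mathfrak k$ the two coincide and are polynomial, by Chevalley's theorem. In general both properties can fail.

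### Parabolic contractions

Let $\mathfrak g=\mathfrak n\oplus\mathfrak l\oplus\mathfrak n^-$ be a reductive Lie algebra, decomposed with respect to a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak n$ with Levi factor $\mathfrak l$. The *contraction of $\mathfrak g$ by $\mathfrak p$* is $\mathfrak q=\mathfrak p\ltimes\mathfrak n^-$, where $\mathfrak n^-$ is identified with the $\mathfrak p$-module $\mathfrak g/\mathfrak p$ and made into an abelian ideal. The construction is due to Feigin [Fe] for Borel subalgebras and to Panyushev and Yakimova [PY1] in general.

### Earlier work on their invariants and semi-invariants

Panyushev and Yakimova [PY1] proved that $\mathrm Y(\mathfrak q)$ is polynomial in types $A$ and $C$, with generators $F_m$ coming from the characteristic polynomial. They evaluate the $\mathfrak n^-$-variables at a Richardson element $e\in\mathfrak n$ and apply the description of $\mathrm Y(\mathfrak g_e)$ in [PPY], where $\mathfrak g_e$ is the centraliser of $e$. When $\mathfrak p$ is a Borel subalgebra, Yakimova [Y1] obtained free generators of $\mathrm{Sy}(\mathfrak q)$ by factorising the invariant of top degree.

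Phommady [Ph] extended this idea to other parabolic subalgebras. That proof factorises the $F_m$ by a study of minors, computes the weights of the factors, and determines the canonical truncation of $\mathfrak q$ and its index. It then checks an irreducibility criterion and a generation criterion by means of weighted graphs, with a case analysis in type $C$. I know of no other proof of the full statement. The recent paper [FM] concerns a different contraction, that of $\mathfrak p$ itself.

### Main results

As in [Ph], a Levi factor in type $C$ is said to be *of type $A$* if it has no long root.

**Main theorem** (Phommady). *Let $\mathfrak q$ be the contraction of a simple Lie algebra $\mathfrak g$ by a parabolic subalgebra $\mathfrak p$ with Levi factor $\mathfrak l$.*

- $(*)$ *The algebra $\mathrm{Sy}(\mathfrak q)$ is polynomial when $\mathfrak g$ is of type $A$, and when $\mathfrak g$ is of type $C$ and $\mathfrak l$ is of type $A$.*
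- $(**)$ *For $\mathfrak g=\mathfrak{sp}_8$ and $\mathfrak p$ with diagonal blocks of sizes $(1,2,2,2,1)$, so that $\mathfrak l$ is not of type $A$, the algebra $\mathrm{Sy}(\mathfrak q)$ is not polynomial.*

We regard elements of $\mathrm S(\mathfrak q)$ as polynomials $f(x,y)$ in $x\in\mathfrak n$ and $y\in\mathfrak g/\mathfrak n$. Part $(*)$ is proved in three steps, of which the first two are common to both types.

- **Step 1.** The candidate generators are the irreducible semi-invariants that depend on $x$ alone, and the primitive parts of the $F_m$ as polynomials in $y$. None of them has to be computed.
- **Step 2.** They generate $\mathrm{Sy}(\mathfrak q)$ provided that all weights vanish on $\mathfrak g_e$. The new point is a dimension count, which shows that *at most one $F_m$ vanishes over any given irreducible hypersurface of $\mathfrak n$*. This replaces the two criteria of [Ph] and their verification.
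- **Step 3.** The weights do vanish on $\mathfrak g_e$. This takes one determinant in type $A$ and one trace in type $C$.

For $(**)$ we use Phommady's example and relation. We obtain the relation as a $2\times2$ Gram determinant and show directly that it cannot hold in a polynomial semi-centre, without determining generators.

## 2. Notation and first definitions

### 2.1. General notation

Let $V$ be a vector space of dimension $n$. Except in §4.1, $G$ is $\mathrm{GL}(V)$ or $\mathrm{Sp}(V)$, with Lie algebra $\mathfrak g$, and $P\subset G$ is the connected subgroup with Lie algebra $\mathfrak p$.

The form $\operatorname{tr}(xy)$ identifies $\mathrm S(\mathfrak g)$ with $\mathbb K[\mathfrak g]$. For a subspace $U\subset\mathfrak g$, the subalgebra $\mathrm S(U)$ then consists of the polynomials invariant under translation by $U^\perp$. We have $\mathfrak p^\perp=\mathfrak n$ and $\mathfrak g_x^\perp=[x,\mathfrak g]$.

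We call $e\in\mathfrak n$ a *Richardson element* if $\dim\mathfrak g_e=\dim\mathfrak l$. In that case
$$\dim P\cdot e=\dim\mathfrak p-\dim(\mathfrak p\cap\mathfrak g_e)\ge\dim\mathfrak n,$$
so $P\cdot e$ is open in $\mathfrak n$ and $\mathfrak g_e\subset\mathfrak p$. Such elements always exist [Ri], and we shall exhibit one in each case that we need. For a nilpotent $x$ with Jordan blocks of sizes $\lambda_i$, we use the formulas [CM, §6.1]
$$\dim\mathfrak{gl}(V)_x=\sum_{i,j}\min(\lambda_i,\lambda_j),\qquad \dim\mathfrak{sp}(V)_x=\frac12\sum_{i,j}\min(\lambda_i,\lambda_j),\tag{2.1}$$
the second for $x\in\mathfrak{sp}(V)$ with all $\lambda_i$ even.

### 2.2. Semi-invariants as functions

Send $\eta\in\mathfrak n^-$ to the function $\operatorname{tr}(x\eta)$ and $\xi\in\mathfrak p$ to $\operatorname{tr}(y\xi)$. This identifies $\mathrm S(\mathfrak q)$ with $\mathbb K[\mathfrak n\times\mathfrak g/\mathfrak n]$. For $x\in\mathfrak n$, we regard $f(x,\cdot)$ as a polynomial on $\mathfrak g$.

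**Lemma 2.1.** *A nonzero $f\in\mathrm S(\mathfrak q)$ is a semi-invariant if and only if*

1. *$f$ is an eigenvector for $P$, acting on $x$ and $y$ by conjugation;*
2. *$f(x,\cdot)\in\mathrm S(\mathfrak g_x)$ for every $x\in\mathfrak n$.*

*If $f$ has weight $\chi$ and $e$ is a Richardson element, then $f(e,\cdot)$ is a nonzero semi-invariant in $\mathrm S(\mathfrak g_e)$, of weight $\chi|_{\mathfrak g_e}$.*

*Proof.* The action of $\mathfrak p$ on $\mathrm S(\mathfrak q)$ is the differential of the action of $P$. Weights vanish on $[\mathfrak q,\mathfrak q]\supset\mathfrak n^-$. So $f$ is a semi-invariant if and only if (1) holds and $\mathfrak n^-$ kills $f$.

An element $\eta\in\mathfrak n^-$ kills $\mathfrak n^-$ and sends $\xi\in\mathfrak p$ to the function $\operatorname{tr}(x[\eta,\xi])=\operatorname{tr}([x,\eta]\xi)$. Thus it acts by differentiation in $y$ along $[x,\eta]$. Since $[x,\mathfrak p]\subset\mathfrak n$, it follows that $\mathfrak n^-$ kills $f$ exactly when every $f(x,\cdot)$ is invariant under translation by $[x,\mathfrak g]$. This is (2).

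Finally, $f(e,\cdot)\ne0$ because $P\cdot e$ is dense, and evaluation at $e$ commutes with the action of $\mathfrak g_e\subset\mathfrak p$. ∎

### 2.3. Two quoted results

For $X\in\mathfrak g$, write $\det(1-zX)=1+\sum_{m\in M}c_m(X)z^m$. Here $M=\{1,\dots,n\}$ for $\mathfrak{gl}(V)$ and $M=\{2,4,\dots,n\}$ for $\mathfrak{sp}(V)$. For nilpotent $x\in\mathfrak g$, define an integer $d_m(x)$ and a nonzero form $c_{m,x}$ on $\mathfrak g$ by
$$c_m(x+ty)=t^{d_m(x)}c_{m,x}(y)+\text{higher powers of }t .$$

The derivative of $c_m$ at $x+y$ along $[x+y,\eta]$ is zero for every $\eta\in\mathfrak g$. The part of lowest degree in $y$ of this identity says that $c_{m,x}$ is invariant under translation by $[x,\mathfrak g]$. Hence $c_{m,x}\in\mathrm S(\mathfrak g_x)$. Since a Slodowy slice at $x$ is a translate of a complement of $[x,\mathfrak g]$, the form $c_{m,x}$ is also the initial term of $c_m$ on that slice. Up to a scalar, it is therefore the element denoted ${}^{x}c_m$ in the notation of [PPY].

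**Theorem 2.2** (Panyushev–Premet–Yakimova [PPY, §0.3 and Theorems 4.2, 4.4]). *Let $x$ be a nilpotent element of $\mathfrak g=\mathfrak{gl}(V)$ or $\mathfrak{sp}(V)$. Then the $c_{m,x}$, $m\in M$, are algebraically independent and generate $\mathrm Y(\mathfrak g_x)$, and*
$$\sum_{m\in M}d_m(x)=\tfrac12\left(\dim\mathfrak g_x+|M|\right).\tag{2.2}$$

For $x$ zero or regular this is classical. The theorem is the basis of [PY1, Theorem 4.1], and hence of the proof in [Ph].

**Theorem 2.3** (Steinberg [St], Spaltenstein [Sp]; see [FJ, §2.3.1]). *If $\mathcal O$ is a nilpotent orbit of $\mathfrak g$ and $\mathfrak u=[\mathfrak b,\mathfrak b]$ for a Borel subalgebra $\mathfrak b$, then $\dim(\mathcal O\cap\mathfrak u)=\frac12\dim\mathcal O$.*

We use only the consequence $\dim\mathcal O\ge2\dim(\mathcal O\cap\mathfrak n)$, together with the finiteness of the number of nilpotent orbits.

## 3. Polynomiality of the semi-centre and contractions of $\mathfrak{gl}_n$

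In §§3.1 and 3.2, $\mathfrak g$ is $\mathfrak{gl}(V)$ or $\mathfrak{sp}(V)$, the parabolic subalgebra $\mathfrak p$ is arbitrary, and $e$ is a Richardson element.

### 3.1. An algebraically independent family of semi-invariants

We first recall a standard argument on prehomogeneous spaces [SK], [FJ, §2.2]. Let $\Delta_1,\dots,\Delta_N$ be the irreducible $P$-eigenvectors in $\mathbb K[\mathfrak n]$, taken up to scalars. They are finite in number because their zero sets are components of $\mathfrak n\setminus P\cdot e$. As $P$ is connected, every $P$-eigenvector in $\mathbb K[\mathfrak n]$ is a scalar multiple of a monomial in the $\Delta_j$. Two eigenvectors in $\mathbb K(\mathfrak n)$ with the same character are proportional, since their ratio is constant on $P\cdot e$. Distinct monomials therefore have distinct characters, so the $\Delta_j$ are algebraically independent.

For $x\in\mathfrak n$ and $y\in\mathfrak g$, let $F_m(x,y)$ be the coefficient of $t^{d_m(e)}$ in $c_m(x+ty)$. The coefficients of lower powers of $t$ vanish for $x\in P\cdot e$, hence for all $x\in\mathfrak n$. Thus $d_m(x)\ge d_m(e)$ on $\mathfrak n$, and
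$$F_m(x,\cdot)=\begin{cases}c_{m,x}&\text{if }d_m(x)=d_m(e),\\0&\text{if }d_m(x)>d_m(e).\end{cases}\tag{3.1}$$

For $x\in P\cdot e$ we have $c_{m,x}\in\mathrm S(\mathfrak g_x)\subset\mathrm S(\mathfrak p)$. By density, $F_m$ depends on $y$ only modulo $\mathfrak n$. It is $P$-invariant, so $F_m\in\mathrm Y(\mathfrak q)$ by Lemma 2.1. Up to sign, these are the invariants denoted $F_m^\bullet$ in [PY1] and [Ph].

Write
$$F_m(x,y)=C_m(x)\,H_m(x,y),$$
where $C_m\in\mathbb K[\mathfrak n]$ is the greatest common divisor of the coefficients of $F_m$ as a polynomial in $y$. Being unique up to a scalar, $C_m$ is a $P$-eigenvector. By Lemma 2.1, the $\Delta_j$ and the $H_m$ are semi-invariants.

**Example.** For a Borel subalgebra of $\mathfrak{gl}_n$, the $\Delta_j$ are the entries $x_{j,j+1}$. One has $F_n=\pm x_{12}x_{23}\cdots x_{n-1,n}\,y_{n1}$, so we may take $H_n=y_{n1}$.

**Proposition 3.1.** *The family formed by the $\Delta_j$ and the $H_m$ is algebraically independent.*

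*Proof.* Suppose that $\sum_\alpha A_\alpha H^\alpha=0$, in multi-index notation, with $A_\alpha\in\mathbb K[\Delta_1,\dots,\Delta_N]$. For $x\in P\cdot e$, the $H_m(x,\cdot)$ are nonzero multiples of the $c_{m,x}$, which are algebraically independent. So every $A_\alpha$ vanishes on $P\cdot e$ and is zero. We conclude by the independence of the $\Delta_j$. ∎

### 3.2. A polynomiality theorem for the semi-centre

An irreducible $\delta\in\mathbb K[\mathfrak n]$ remains irreducible in $\mathrm S(\mathfrak q)$. Let $\operatorname{ord}_\delta$ be the associated valuation on the field of fractions. Write $F=(F_m)_{m\in M}$.

**Lemma 3.2.** *Let $\delta\in\mathbb K[\mathfrak n]$ be irreducible, and let $\Phi=\sum_\alpha a_\alpha T^\alpha$ be a nonzero polynomial over $\mathbb K$ in variables $(T_m)_{m\in M}$. Then*
$$\operatorname{ord}_\delta\Phi(F)=\min_{a_\alpha\ne0}\operatorname{ord}_\delta F^\alpha .$$

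*Proof.* Let $D\subset\mathfrak n$ be the zero set of $\delta$. Some nilpotent orbit $\mathcal O$ meets $D$ in a dense subset, and Theorem 2.3 gives $\dim\mathcal O\ge2(\dim\mathfrak n-1)$. Fix $x\in\mathcal O\cap D$. Then
$$\dim\mathfrak g_x\le\dim\mathfrak g-2\dim\mathfrak n+2=\dim\mathfrak g_e+2 .$$
By (2.2), the non-negative integers $d_m(x)-d_m(e)$ have sum at most $1$. By (3.1) and Theorem 2.2, at most one of the polynomials $F_m(x,\cdot)$ is zero, and the nonzero ones are algebraically independent.

If none is zero, then $\delta$ divides neither $\Phi(F)$ nor any $F^\alpha$, and both sides are $0$.

If $F_\mu(x,\cdot)=0$, write $\Phi=T_\mu^k\Psi$ with $\Psi$ not divisible by $T_\mu$. Then $\Psi(F)(x,\cdot)\neq0$, so $\delta$ does not divide $\Psi(F)$. Nor does it divide $F_m$ for $m\ne\mu$. Both sides therefore equal $k\operatorname{ord}_\delta F_\mu$. ∎

**Theorem 3.3.** *Suppose that the weight of every semi-invariant in $\mathrm S(\mathfrak q)$ vanishes on $\mathfrak g_e$. Then $\mathrm{Sy}(\mathfrak q)$ is freely generated by the $\Delta_j$ and the $H_m$.*

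*Proof.* Let $f$ be a semi-invariant. By Lemma 2.1 and the hypothesis, $f(e,\cdot)$ is a nonzero element of $\mathrm Y(\mathfrak g_e)$. By Theorem 2.2, there is a nonzero $\Phi=\sum a_\alpha T^\alpha$ such that $f(e,\cdot)=\Phi(F)(e,\cdot)$.

Since $f$ is a $P$-eigenvector and $\Phi(F)$ is $P$-invariant, $f(x,\cdot)$ is proportional to $\Phi(F)(x,\cdot)$ for every $x\in P\cdot e$. Hence $R=f/\Phi(F)$ is a rational function of $x$ alone. It is a $P$-eigenvector, and
$$f=\sum_\alpha a_\alpha\,(RC^\alpha)\,H^\alpha .$$

Let $a_\alpha\ne0$. An irreducible $\delta\in\mathbb K[\mathfrak n]$ divides no $H_m$, so Lemma 3.2 gives
$$\operatorname{ord}_\delta(RC^\alpha)=\operatorname{ord}_\delta(RF^\alpha)\ge\operatorname{ord}_\delta\big(R\,\Phi(F)\big)=\operatorname{ord}_\delta f\ge0 .$$
Thus $RC^\alpha$ is a polynomial on $\mathfrak n$. Being a $P$-eigenvector, it is a scalar multiple of a monomial in the $\Delta_j$. So the $\Delta_j$ and the $H_m$ generate $\mathrm{Sy}(\mathfrak q)$, and they do so freely by Proposition 3.1. ∎

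### 3.3. Application to $\mathfrak{gl}_n$

Let $\mathfrak p\subset\mathfrak{gl}(V)$ have diagonal blocks of sizes $n_1,\dots,n_s$. Choose a basis $(v_{k,i})$ of $V$, with $1\le k\le s$ and $1\le i\le n_k$, such that $\mathfrak p$ is the stabiliser of the flag $W_k=\langle v_{k',i}:k'\le k\rangle$.

We use the familiar Richardson element of [BHRR]. For $1\le i\le r=\max n_k$, let $V_i$ be the span of the vectors $v_{k,i}$ with $n_k\ge i$, ordered by increasing $k$. Put $\lambda_i=\dim V_i$, so that $\lambda_1\ge\dots\ge\lambda_r$. Let $e$ send each basis vector of $V_i$ to the preceding one, and the first to $0$. Then $e\in\mathfrak n$, and its Jordan blocks are the $V_i$. Since $\min(\lambda_i,\lambda_j)$ counts the $k$ with $n_k\ge\max(i,j)$, we have
$$\sum_{i,j}\min(\lambda_i,\lambda_j)=\sum_k n_k^2 .\tag{3.2}$$
By (2.1), $e$ is a Richardson element.

A weight $\chi$ vanishes on all root vectors. So there is a diagonal matrix $a\in\mathfrak g$ with $\chi(\xi)=\operatorname{tr}(a\xi)$ for $\xi\in\mathfrak p$. If $\xi\in\mathfrak g_e$, its component in $\operatorname{End}V_i$ commutes with $e|_{V_i}$. This component is therefore a polynomial in $e|_{V_i}$, and its diagonal entries have a common value $\gamma_i(\xi)$. Hence
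$$\chi(\xi)=\sum_{i=1}^r b_i\,\gamma_i(\xi)\quad\text{for }\xi\in\mathfrak g_e,\qquad\text{where }b_i=\operatorname{tr}(a|_{V_i}).\tag{3.3}$$

The next proof uses the invariants that serve in [Ph, §3.3] to find the canonical truncation. See also [Y2] on the semi-invariants of $\mathfrak g_e$.

**Proposition 3.4.** *For $\mathfrak g=\mathfrak{gl}(V)$, the weight $\chi$ of any semi-invariant $f\in\mathrm S(\mathfrak q)$ vanishes on $\mathfrak g_e$.*

*Proof.* Put $f_e=f(e,\cdot)\ne0$, and let $\partial_a$ denote differentiation along $a$. In the Poisson algebra $\mathrm S(\mathfrak g_e)$ we have $\{h,f_e\}=(\partial_ah)f_e$ for all $h$, since both sides are derivations in $h$ and they agree on $\mathfrak g_e$. The $c_{m,e}$ are Poisson central, so
$$\partial_ac_{m,e}=0\quad\text{for all }m.\tag{3.4}$$

Fix $0\le i<r$ and put $m=\lambda_1+\dots+\lambda_i+1$. We claim that $d_m(e)\ge i+1$. A nonzero term of degree $d$ in $t$ in a principal $m\times m$ minor of $e+ty$ comes from a permutation of $m$ basis vectors, with $d$ arrows taken from $ty$ and the others from $e$. The arrows of $e$ form no cycle. Deleting the $d$ arrows of $ty$ thus leaves $d$ paths, possibly single vertices, each inside one $V_j$. So the $m$ vectors lie in at most $d$ Jordan blocks, which forces $d\ge i+1$.

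The coefficient of $t^{i+1}$ in $c_m(e+ty)$ is therefore either $c_{m,e}(y)$ or zero. By (3.4), the coefficient of $t^{i+1}$ in $c_m(e+t(y+\varepsilon a))$ does not depend on $\varepsilon$.

Choose $y$ sending the first basis vector of $V_j$ to the last one for each $j\le i$, and all other basis vectors to $0$. Modulo $\varepsilon^2$,
$$\det\big(1-z(e+ty+t\varepsilon a)\big)\equiv\prod_{j\le i}\big(1-tz^{\lambda_j}-\varepsilon tz\,b_j\big)\prod_{j>i}\big(1-\varepsilon tz\,b_j\big).$$
The coefficient of $\varepsilon\,t^{i+1}z^m$ is $(-1)^{i+1}\sum_{j>i}b_j$, so $\sum_{j>i}b_j=0$. As this holds for all $0\le i<r$, every $b_j$ is zero. Now apply (3.3). ∎

**Corollary 3.5.** *For every parabolic contraction $\mathfrak q$ of $\mathfrak{gl}_n$, the $\Delta_j$ and the $H_m$ freely generate $\mathrm{Sy}(\mathfrak q)$.*

## 4. Polynomiality in types $A$ and $C$

### 4.1. Type $A$

Let $\mathfrak q^A$ be a parabolic contraction of $\mathfrak{sl}_n$. Then $\mathfrak q=\mathfrak q^A\times\mathbb K\,\mathrm{id}$ is a parabolic contraction of $\mathfrak{gl}_n$. As $\mathrm{id}$ is central, $\mathrm{Sy}(\mathfrak q)=\mathrm{Sy}(\mathfrak q^A)[\mathrm{id}]$. The element $\mathrm{id}$ is the function $\operatorname{tr}y=-F_1$, so up to a scalar it is the free generator $H_1$ of Corollary 3.5. Hence $\mathrm{Sy}(\mathfrak q^A)\simeq\mathrm{Sy}(\mathfrak q)/(H_1)$ is polynomial.

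### 4.2. Type $C$ with a Levi factor of type $A$

Here the block sizes satisfy $n_k=n_{s+1-k}$, with $s$ even, and $\mathfrak l\simeq\mathfrak{gl}_{n_1}\times\dots\times\mathfrak{gl}_{n_{s/2}}$. Define $W_k$, $V_i$ and $e$ as in §3.3. Each $\lambda_i$ is even.

We choose the symplectic form to suit $e$. Make the $V_i$ pairwise orthogonal, and on the ordered basis $w_1,\dots,w_{\lambda_i}$ of $V_i$ set
$$\omega(w_j,w_{j'})=\begin{cases}(-1)^j&\text{if }j+j'=\lambda_i+1,\\0&\text{otherwise.}\end{cases}$$
Then $\omega$ is symplectic and $e\in\mathfrak g=\mathfrak{sp}(V,\omega)$. The form pairs $v_{k,i}$ with $v_{s+1-k,i}$, so $W_k^\perp=W_{s-k}$. Up to conjugacy, $\mathfrak p$ is thus the stabiliser of the flag $(W_k)$ in $\mathfrak g$. By (2.1) and (3.2), $\dim\mathfrak g_e=\frac12\sum n_k^2=\dim\mathfrak l$, so $e$ is a Richardson element.

Formula (3.3) holds with the same proof, for a diagonal $a\in\mathfrak{sp}(V)$. Now $a|_{V_i}\in\mathfrak{sp}(V_i)$ has trace zero, so every $b_i$ is zero. Theorem 3.3 applies, and this completes the proof of $(*)$. ∎

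### 4.3. A non-polynomial case with a Levi factor not of type $A$

Let $V$ have basis $v_1,\dots,v_8$. Put $\omega(v_j,v_{9-j})=1$ for $j=1,2,5,6$ and $\omega(v_j,v_{9-j})=-1$ for $j=3,4,7,8$, all other pairings being zero. Grade $V$ by
$$E_2=\langle v_1\rangle,\quad E_1=\langle v_2,v_3\rangle,\quad E_0=\langle v_4,v_5\rangle,\quad E_{-1}=\langle v_6,v_7\rangle,\quad E_{-2}=\langle v_8\rangle .$$
In $\mathfrak g=\mathfrak{sp}(V)$ with the induced grading, take $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak n=\mathfrak g_{\ge1}$. Then $\mathfrak l\simeq\mathfrak{gl}_1\times\mathfrak{gl}_2\times\mathfrak{sp}_2$. This is the example of [Ph, §4.4].

For $x\in\mathfrak n$, let $x_1$ be its component of degree $1$, and put
$$\Delta(x)=\det(x_1\colon E_0\to E_1).$$
The four entries of this block are independent coordinates on $\mathfrak n$, so $\Delta$ is irreducible.

**Lemma 4.1.** *The semi-invariants in $\mathbb K[\mathfrak n]$ are the nonzero scalar multiples of the powers of $\Delta$.*

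*Proof.* Define $e$ by $ev_1=ev_2=0$ and $ev_j=v_{j-2}$ for $j\ge3$. Then $e\in\mathfrak n$ has Jordan type $(4,4)$. By (2.1), $\dim\mathfrak g_e=8=\dim\mathfrak l$, so $e$ is a Richardson element.

The character group of $P$ is generated by the determinants $\theta$ and $\psi$ of its Levi quotient on $E_2$ and $E_1$. For $g\in P$ we have $\Delta(g\cdot x)=\psi(g)\Delta(x)$. Let $f\ne0$ satisfy $f(g\cdot x)=\theta(g)^j\psi(g)^kf(x)$, so that $f(e)\neq0$. The element $\operatorname{diag}(\tau,\tau^{-1},\dots,\tau,\tau^{-1})$ of $P$ fixes $e$, and on it $\theta=\tau$ and $\psi=1$. Hence $j=0$, and $f/\Delta^k$ is constant on the dense orbit $P\cdot e$. ∎

The relation below is, up to normalisation, the one found in [Ph]. Its terms are built from covariants with values in the stabiliser, as in [PY2, Lemma 3.1].

**Lemma 4.2.** *There are $u_0,u_1,u_2,H\in\mathrm{Sy}(\mathfrak q)$ without constant term such that*
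$$u_0u_2-u_1^2=\Delta^2H,\tag{4.1}$$
*where $u_0$ is nonzero and linear, and $u_1=\operatorname{tr}(x^3y)$. Moreover, $\Delta$ does not divide $u_1$.*

*Proof.* Identify $\mathrm S^2V$ with $\mathfrak g$ by letting the product $ww'$ act as $v\mapsto\omega(w,v)w'+\omega(w',v)w$. This identification is $G$-equivariant, and it gives $\mathfrak g_{\ge3}=v_1(E_2\oplus E_1)$.

Odd powers of elements of $\mathfrak g$ lie in $\mathfrak g$, so $x^3\in\mathfrak g_{\ge3}$ for $x\in\mathfrak n$. Hence
$$x^3=v_1\,\varphi(x)$$
for a unique polynomial map $\varphi\colon\mathfrak n\to E_2\oplus E_1$. By uniqueness, $\varphi(g\cdot x)=\theta(g)\,g\varphi(x)$ for $g\in P$. From $[x,x^3]=0$ and $xv_1=0$ we get $x\varphi(x)=0$.

Thus $v_1^2$, $v_1\varphi(x)$ and $\varphi(x)^2$ lie in $\mathfrak p\cap\mathfrak g_x$, and each depends $P$-equivariantly on $x$ up to a character. Put $B_y(w,w')=\operatorname{tr}\big(y\,(ww')\big)$, a symmetric bilinear form on $V$. By Lemma 2.1, the functions
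$$u_0=B_y(v_1,v_1),\qquad u_1=B_y(v_1,\varphi(x)),\qquad u_2=B_y(\varphi(x),\varphi(x))$$
belong to $\mathrm{Sy}(\mathfrak q)$. Under $(x,y)\mapsto(g\cdot x,g\cdot y)$ they are multiplied by $\theta(g)^{-2}$, $1$ and $\theta(g)^2$. So $u_0u_2-u_1^2$ is an invariant.

Suppose that $\Delta(x)=0$. Then $x_1^2\colon E_{-1}\to E_1$ is singular. The alternating form $\omega(x_1^2w,w')=-\omega(x_1w,x_1w')$ on the plane $E_{-1}$ is thus degenerate, hence zero. So $x_1^2E_{-1}=0$, which implies $x_1^3=0$. As $x_1^3$ is the component of degree $3$ of $x^3$, the $E_1$-component of $\varphi(x)$ vanishes.

Since $\Delta$ is irreducible, we can therefore write $\varphi=h\,v_1+\Delta\,\beta$ with polynomial maps $h\colon\mathfrak n\to\mathbb K$ and $\beta\colon\mathfrak n\to E_1$. The left side of (4.1) is the Gram determinant of $(v_1,\varphi(x))$ for $B_y$. So (4.1) holds with $H$ the Gram determinant of $(v_1,\beta(x))$. By Lemma 2.1, the quotient $H=(u_0u_2-u_1^2)/\Delta^2$ lies in $\mathrm{Sy}(\mathfrak q)$.

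Finally, let $x$ send $v_8\mapsto-v_7$, $v_7\mapsto v_2$, $v_2\mapsto v_1$, and kill the other basis vectors. Then $x\in\mathfrak n$, $\Delta(x)=0$ and $x^3\ne0$. Hence $\Delta$ does not divide $u_1$. ∎

*Proof of $(**)$.* The algebra $\mathrm{Sy}(\mathfrak q)$ is bigraded by the degrees in $x$ and $y$, because the conditions of Lemma 2.1 pass to bihomogeneous components. Let $\mathfrak m$ be its ideal of elements without constant term.

We have $u_1\notin\mathfrak m^2$. Otherwise $u_1$, which is linear in $y$, would be a sum of products of two nonconstant semi-invariants, one of them independent of $y$. By Lemma 4.1 it would be divisible by $\Delta$, contrary to Lemma 4.2.

Suppose that $\mathrm{Sy}(\mathfrak q)$ is polynomial. Then $\bigoplus_k\mathfrak m^k/\mathfrak m^{k+1}$ is the symmetric algebra of $\mathfrak m/\mathfrak m^2$. Since $\Delta^2H\in\mathfrak m^3$, relation (4.1) gives
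$$\bar u_0\,\bar u_2=\bar u_1^{\,2}\ne0,$$
where bars denote classes in $\mathfrak m/\mathfrak m^2$. By unique factorisation, $u_0-cu_1\in\mathfrak m^2$ for some $c\in\mathbb K$. But the linear part of $u_0-cu_1$ is $u_0\neq0$, whereas elements of $\mathfrak m^2$ have no linear part. This contradiction proves $(**)$. ∎

## 5. Further remarks

**Remark 5.1.** The generators in Theorem 3.3 are exactly the irreducible factors of the $F_m$, as in [Ph]. If $\Delta_j$ divided no $F_m$, then (3.1) and (2.2) would give a Richardson element in the $P$-stable hypersurface $\Delta_j=0$, which is impossible. Each $H_m$ is irreducible because it is a free generator of $\mathrm{Sy}(\mathfrak q)$ and factors of semi-invariants are semi-invariants. The explicit determinantal formulas for these factors in [Ph] are not part of the main theorem and are not rederived here.

**Remark 5.2.** Sections 3.1 and 3.2 apply to every parabolic subalgebra of $\mathfrak{sp}_n$. So polynomiality can fail in type $C$ only if some weight is nonzero on $\mathfrak g_e$. In §4.3 this happens for $u_0$, whose character is nontrivial on the torus used in Lemma 4.1.
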